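\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{ex}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\AM}{\mathcal{A}}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\cd}{cdim}
\DeclareMathOperator{\Gal}{Gal}

\title{Degree formula over higher local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find the best constant in the degree formula for the Euler characteristic
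over the fields $\CC\ls{t_0}\cdots\ls{t_e}$ and, away from the residue
characteristic, over all higher local fields of characteristic $0$.
Applications concern incompressibility, the index of rationally connected
varieties and orbits of finite abelian groups.
\end{abstract}


\section{Introduction}

Zainoulline's {\em degree formula for the Euler characteristic} \cite{Za}
attaches to a rational map $f\colon Y\dasharrow X$ of smooth projective
irreducible $d$-dimensional varieties in characteristic $0$ the congruence
\begin{equation}\label{old}
\tau_{d-1}\cdot\chi(\OO_Y)\equiv\deg f\cdot\tau_{d-1}\cdot\chi(\OO_X)\mod n_X.
\end{equation}
Here $n_X$ is the {\em index} of $X$, i.e.\ the g.c.d.\ of the degrees of its
closed points, and $\tau_d=\prod_p p^{[d/(p-1)]}$ is the Todd number.

Haution \cite{Ha} extended \eqref{old} to every characteristic. His proof, and
Koll\'ar's reformulation \cite{Ko}, rest on the fact that
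$\chi(\OO_Y)-\deg f\cdot\chi(\OO_X)$ is a combination of Euler characteristics
of sheaves of dimension $<d$. The factor $\tau_{d-1}$ is the price of turning
such a number into the degree of a zero-cycle.

This price is high, since the $p$-part of $\tau_d$ grows exponentially with
$d$. So one asks for the smallest factor which works {\em over a given field}
(cf.\ \cite[\S5]{Ko}). It equals $1$ over $\CC\ls{t}$, by
Esnault, Levine and Wittenberg \cite{ELW}, and over finite fields \cite{Wi}.
Over $\CC\ls{s}\ls{t}$ or $\QQ_\ell$, Severi-Brauer varieties show that it is
unbounded in $d$. For fields of this kind Euler characteristics have been
related to norm groups \cite{Wi,GK}, and the index has been bounded sharply for
special varieties such as intersections of two quadrics \cite{CV}. We know of
no earlier general bound better than the Todd number. In this paper we compute
the smallest factor.

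Call a field {\em $0$-local} if it is finite or of the form $C\ls{t}$, with $C$
algebraically closed of characteristic $0$. A field $K=K_e$ is {\em $e$-local}
if it is complete for a discrete valuation whose residue field $K_{e-1}$ is
$(e-1)$-local. Thus $\CC\ls{t_0}\cdots\ls{t_e}$ and
$\QQ_\ell\ls{t_2}\cdots\ls{t_e}$ are $e$-local. A prime is {\em tame} if it is
invertible in $K_0$. For $n\ge1$ we write $n'$ for the largest divisor of $n$
whose prime factors are tame; so $n'=n$ unless $K_0$ is finite. Put
$$
\tau_d^{(e)}=\lcm\Big\{\,j_1j_2\cdots j_e\ :\ j_i\ge1,\
\textstyle\sum_{i=1}^e(j_i-1)\le d\,\Big\}.
$$
We have $\tau^{(0)}_d=1$ and $\tau_d^{(1)}=\lcm(1,2,\ldots,d+1)$. In general
$\tau_d^{(e)}$ divides $\tau_d$, and its $p$-part grows only polynomially
with $d$. These numbers come from iterating the following identity.

\begin{lem}\label{mainlem}
Let $\XX$ be a regular scheme, proper and flat over a discrete valuation ring,
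with generic fibre $X$ of dimension $d$ and special fibre $\sum_i m_iD_i$. Put
$x_i=1-[\OO(-D_i)|_{D_i}]\in K^0(D_i)$. Then
\begin{equation}\label{logform}
\chi(\OO_X)=\sum_i m_i\sum_{j=1}^{d+1}\frac1j\,\chi(D_i,x_i^{j-1}).
\end{equation}
\end{lem}

Our main result is

\begin{thm}\label{mainthm}
Let $K$ be an $e$-local field of characteristic $0$ and let $d\ge1$.
\begin{itemize}
\item[i)] For every rational map $f\colon Y\dasharrow X$ of smooth projective
irreducible $K$-varieties with $\dim X\le\dim Y=d$ we have
\begin{equation}\label{new}
\tau^{(e)}_{d-1}\cdot\chi(\OO_Y)\equiv
\deg f\cdot\tau^{(e)}_{d-1}\cdot\chi(\OO_X)\mod n'_X.
\end{equation}
\item[ii)] If \eqref{new} holds for all such $f$ with an integer $m\ge1$ in
place of $\tau^{(e)}_{d-1}$, then $(\tau^{(e)}_{d-1})'$ divides $m$.
\end{itemize}
In particular, over $\CC\ls{t_0}\cdots\ls{t_e}$ the Todd number in \eqref{old}
can be replaced by $m$ if and only if $\tau^{(e)}_{d-1}$ divides $m$.
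\end{thm}

The same method gives

\begin{cor}\label{maincor}
Let $X$ be a smooth projective irreducible variety of dimension $d\ge1$ over
such a field $K$. Then
\begin{itemize}
\item[i)] $n'_X$ divides $\tau_d^{(e)}\cdot\chi(\OO_X)$;
\item[ii)] $X$ is incompressible unless $n'_X$ divides
$\tau_{d-1}^{(e)}\cdot\chi(\OO_X)$.
\end{itemize}
\end{cor}

The harder half of Theorem~\ref{mainthm} is ii). The obvious examples are
products of $e$ independent Severi-Brauer varieties, but these take two Laurent
variables per factor, and only $e+1$ are available. We build instead a tower
of fibrations in which each new stage costs one variable.

When $K_0$ is finite of characteristic $\ell$, we do not determine the
$\ell$-part of the best constant in general; see~\ref{wild}.

In Section~2 we reduce the problem to a statement on coherent sheaves.
Section~3 contains the proofs of Lemma~\ref{mainlem} and
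Theorem~\ref{mainthm}.i), and Section~4 that of Theorem~\ref{mainthm}.ii).
Applications, among them Corollary~\ref{maincor}, are given in Section~5.
We finish by comparing \eqref{new} with \eqref{old}.

\paragraph{Notation and conventions}
As in \cite{Za}, irreducible varieties need not be geometrically irreducible,
and $\deg f=0$ unless $f$ is dominant and generically finite. An
{\em alteration} is a proper, surjective, generically finite morphism of
integral schemes. The letter $p$ denotes a prime, $v_p$ the $p$-adic valuation,
and $G_y$ the stabilizer of a point $y$ in a group $G$.


\section{Euler characteristics and multipliers}

\begin{ntt}\label{facts}
Let $X$ be a proper scheme over a field $k$. In the Grothendieck group of
coherent sheaves on $X$, let $F_d(X)$ be the subgroup generated by the sheaves
with support of dimension $\le d$. We use the following standard facts
(see \cite[Ch.~I]{Kl} and \cite[\S1]{Ko}).
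\begin{itemize}
\item $F_d(X)$ is generated by the classes $[\OO_Z]$ of integral closed
subschemes of dimension $\le d$.
\item If $g\colon Z'\to Z$ is an alteration and $\dim Z=d$, then
$g_*[\OO_{Z'}]-\deg g\cdot[\OO_Z]$ lies in $F_{d-1}(Z)$.
\item For a line bundle $L$, multiplication by $1-[L]$ maps $F_d(X)$ to
$F_{d-1}(X)$. For line bundles $L_i$, the function
$\chi(L_1^{a_1}\otimes\cdots\otimes L_s^{a_s})$ is a polynomial in the $a_i$ of
degree $\le\dim X$ (Snapper's theorem).
\end{itemize}
\end{ntt}

\begin{dfn}
An integer $m\ge1$ is a {\em $p$-multiplier of $k$ in dimension $d$} if
$m\cdot\chi(x)\in n_X\Zp$ for every proper $k$-scheme $X$ and every
$x\in F_d(X)$.
\end{dfn}

The d\'evissage in the next two statements is that of \cite{Ha,ELW,Ko}.

\begin{lem}\label{devis}
Assume that every integral proper $k$-scheme $Z$ of dimension $\le d$ has an
alteration $Z'\to Z$ of degree prime to $p$ with
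$m\cdot\chi(\OO_{Z'})\in n_{Z'}\Zp$. Then $m$ is a $p$-multiplier of $k$ in
dimension $d$.
\end{lem}

\begin{proof}
By \ref{facts} and induction on the dimension, $F_d(X)\otimes\Zp$ is generated
by the push-forwards of the classes $[\OO_{Z'}]$, where $Z\subset X$. Moreover,
$n_X$ divides $n_{Z'}$.
\end{proof}

\begin{prop}\label{equiv}
Let $k$ have characteristic $0$ and let $d\ge1$. An integer $m\ge1$ is a
$p$-multiplier of $k$ in dimension $d-1$ if and only if
$$
m\cdot\big(\chi(\OO_Y)-\deg f\cdot\chi(\OO_X)\big)\in n_X\Zp
$$
for all rational maps $f\colon Y\dasharrow X$ of smooth projective irreducible
varieties with $\dim X\le\dim Y=d$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the closure of the graph of $f$. By \ref{facts},
\begin{align*}
\chi(\OO_\Gamma)-\chi(\OO_Y)&\in\chi(F_{d-1}(Y)),\\
\chi(\OO_\Gamma)-\deg f\cdot\chi(\OO_X)&\in\chi(F_{d-1}(X)).
\end{align*}
Since $Y$ is smooth, $n_X\mid n_Y$ by the Lang-Nishimura lemma. This proves the
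``only if'' part.

Conversely, let $Z$ be smooth, projective and irreducible of dimension $<d$.
Take $X=Y=Z\times\PP^{d-1-\dim Z}\times\PP^1$, and let $f$ square the
coordinate of the last factor. Then $n_X=n_Z$ and
$\chi(\OO_Y)-\deg f\cdot\chi(\OO_X)=-\chi(\OO_Z)$. We conclude by resolution of
singularities and Lemma~\ref{devis}.
\end{proof}

\begin{ntt}\label{base}
Over a $0$-local field, $n_X$ divides the Euler characteristic of every
coherent sheaf on a proper scheme $X$. For $C\ls{t}$ this is
\cite[Theorem~1]{ELW}; for finite fields see \cite{Wi} or \cite[\S5]{Ko}. In
other words, $1$ is a $p$-multiplier of such a field for all $p$ and in all
dimensions.
\end{ntt}


\section{Degree formula and regular models}

In this section $R$ is a discrete valuation ring with uniformizer $t$, fraction
field $K$ and residue field $k$. We keep the notation of Lemma~\ref{mainlem}.
The idea of applying Snapper's theorem to thickenings of the special fibre
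comes from \cite[\S2]{ELW}. We let all the multiplicities vary and then
differentiate.

\begin{proof}[Proof of Lemma~\ref{mainlem}]
For a tuple $a=(a_i)$ of non-negative integers put $D_a=\sum_ia_iD_i$ and
$P(a)=\chi(\OO_{D_a})$, computed with lengths of $R$-modules. The exact
sequences
$$
0\to\OO(-D_a)|_{D_i}\to\OO_{D_a+D_i}\to\OO_{D_a}\to0
$$
and Snapper's theorem show that all first differences of $P$ are polynomials.
Hence $P$ is a polynomial with rational coefficients.

Let $m=(m_i)$. By flatness, $P(cm)=\chi(\OO_\XX/t^c)=c\cdot\chi(\OO_X)$ for all
integers $c\ge0$. Differentiating this polynomial identity at $c=0$ we get
$$
\chi(\OO_X)=\sum_im_i\,\frac{\partial P}{\partial a_i}(0).
$$
On the $i$-th coordinate axis the same exact sequences give
$$
\chi(\OO_{cD_i})=\sum_{b=0}^{c-1}\chi\big(D_i,(1-x_i)^b\big)
=\sum_{j=1}^{d+1}(-1)^{j-1}\binom cj\chi(D_i,x_i^{j-1}).
$$
The derivative of $\binom cj$ at $c=0$ is $(-1)^{j-1}/j$, and \eqref{logform}
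follows.
\end{proof}

From now on $R$ is complete. We say that $\XX$ is a {\em good model} if it is
regular, integral, proper and flat over $R$, and $\sum_iD_i$ has strict normal
crossings. The next lemma is a special case of the index formula of Gabber, Liu
and Lorenzini \cite{GLL}.

\begin{lem}\label{index}
If $\XX$ is a good model, then $n_X$ divides $m_i\cdot n_{D_i}$ for every $i$.
\end{lem}

\begin{proof}
Let $y$ be a closed point of $D_1$, and let $D_1,\ldots,D_c$ be the components
through $y$. Choose regular parameters $z_1,z_2,\ldots$ of $\OO_{\XX,y}$ such
that $t$ is a unit multiple of $z_1^{m_1}\cdots z_c^{m_c}$. Suppose that a
quotient of $\OO_{\XX,y}$ is a discrete valuation ring in which $t$ has finite
valuation $w$. It is quasi-finite, hence finite, over the Henselian ring $R$,
so it yields a closed point of $X$ of degree $w\cdot[k(y):k]$.

If $c=1$, dividing by the $z_l$ with $l\ge2$ gives $w=m_1$. If $c\ge2$,
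dividing by $z_1-z_2^a$ and the $z_l-z_2$ with $l\ge3$ gives
$w=am_1+m_2+\cdots+m_c$; we take $a=1,2$ and subtract. In both cases $n_X$
divides $m_1\cdot[k(y):k]$.
\end{proof}

\begin{ntt}\label{gabber}
We need Gabber's theorem (see \cite[Theorem~2.4]{IT} and
\cite[Theorem~1.2.5]{Te}): if $p$ is invertible in $k$, then every integral
projective flat $R$-scheme has an alteration of degree prime to $p$ whose
source is a good model.
\end{ntt}

\begin{prop}\label{transfer}
Let $p$ be invertible in $k$. Let $c_0\mid c_1\mid c_2\mid\cdots$ be integers
such that $c_d$ is a $p$-multiplier of $k$ in dimension $d$ for each $d$. Then
$$
C_d=\lcm\{\,j\cdot c_{d+1-j}\ :\ 1\le j\le d+1\,\}
$$
is a $p$-multiplier of $K$ in dimension $d$.
\end{prop}

\begin{proof}
Note that $C_d\mid C_{d+1}$. By Chow's lemma, \ref{gabber} and
Lemma~\ref{devis}, it suffices to show that $C_d\cdot\chi(\OO_X)\in n_X\Zp$
when $X$ has dimension $d$ and admits a good model. The class $x_i^{j-1}$ lies
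in $F_{d+1-j}(D_i)$. So the hypothesis and Lemma~\ref{index} give
$$
\frac{m_i}{j}\,\chi(D_i,x_i^{j-1})\in
\frac{m_i\cdot n_{D_i}}{j\cdot c_{d+1-j}}\,\Zp\subset\frac{n_X}{C_d}\,\Zp.
$$
Now apply \eqref{logform}.
\end{proof}

\begin{thm}\label{upper}
If $p$ is tame for an $e$-local field, then $\tau^{(e)}_d$ is a $p$-multiplier
of that field in dimension $d$.
\end{thm}

\begin{proof}
For $e=0$ this is \ref{base}. By definition
$\tau_d^{(e)}=\lcm_j\big(j\cdot\tau^{(e-1)}_{d+1-j}\big)$, so the general case
follows from Proposition~\ref{transfer} by induction.
\end{proof}

Together with Proposition~\ref{equiv} this proves Theorem~\ref{mainthm}.i).


\section{Optimality of the degree formula}

\paragraph{The building block.}
We cut out schemes with small stabilizers by general invariant sections, in the
manner of Godeaux and Serre.

\begin{ntt}\label{sections}
Fix $p$. Let $\Lambda$ be either $\overline\QQ$ or the strict Henselization of
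$\ZZ_{(\ell)}$ for a prime $\ell\ne p$. For a power $N$ of $p$ we regard $\mu_N$
as a subgroup of $\Lambda^\times$. By a point of a projective $\Lambda$-scheme
we mean a closed point. Dimensions and Euler characteristics are those of the
closed fibre.

Let a finite $p$-group $G$ act on a projective $\Lambda$-scheme $P$. Let $E$ be
an equivariant vector bundle, and let $\AM$ be the pull-back of an ample line
bundle along $q\colon P\to P/G$. Then for $m\gg0$:
\begin{itemize}
\item[$(*)$] for every point $y$, each $G_y$-invariant vector in the fibre of
$E\otimes\AM^m$ at $y$ is the value of a $G$-invariant global section.
\end{itemize}
Indeed, such a vector extends invariantly to the orbit of $y$ and then, by
averaging, to an invariant affine neighbourhood of the orbit. And
$(q_*(E\otimes\AM^m))^G$ is globally generated for $m\gg0$.
\end{ntt}

\begin{prop}\label{block}
Let $j>1$, $M\ge1$ and $Q\ge1$ be powers of $p$. For every sufficiently large
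power $N$ of $p$ there exist a flat projective $\Lambda$-scheme $S$ of dimension
$j-1$ with an action of $G=\mu_N\times\mu_N$, an equivariant line bundle $L$ on
$S$, and an invariant section $\sigma$ of $L^M$, such that
\begin{itemize}
\item[a)] $v_p(\chi(\OO_S))=v_p(N/j)$;
\item[b)] $\chi(L^{-i})\equiv\chi(\OO_S)\mod NQ$ for $0\le i<M$;
\item[c)] on the cyclic cover $B=\{w\in L: w^M=\sigma\}$ of $S$, the size of
every $G$-orbit is divisible by $NM$.
\end{itemize}
\end{prop}

\begin{proof}
{\em Step 1: choice of $N$.}
Let $\mathbb G_m^2$ act on the coordinates $x_0,\ldots,x_j$ of $\PP^j$ by the
characters $\omega_a(\xi,\eta)=\xi^a\eta^{a^2}$. For $a\ne b$ put
$T_{ab}=\ker(\omega_b/\omega_a)$. The character group of $T_{ab}$ has rank one.
No three of the points $(a,a^2)$ are collinear, so for $c\ne a,b$ the
restriction of $\omega_c/\omega_a$ to $T_{ab}$ has infinite order. Hence for
each pair $a<b$ we can choose a character $\theta$ of $T_{ab}$ of infinite
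order and integers $m_c>0$ such that
\begin{equation}\label{weights}
(\omega_c/\omega_a)^{m_c}=\theta^{u_c}\ \text{ on }T_{ab}\qquad(c\ne a,b),
\end{equation}
where the integers $u_c$ are pairwise distinct and prime to $p$. (First kill
the torsion, then pass to a common power $\theta^{\pm1}$, then raise to
distinct powers prime to $p$.)

Let $C$ bound the orders of all the finite groups $T_{ab}\cap T_{ac}$,
$\ker\theta$ and $\ker\theta^{u_c-u_{c'}}$ with $c\ne c'$. It does not depend
on $N$. We take
$$
N>C\cdot M^2\cdot Q\cdot j!
$$
and let $G\subset\mathbb G_m^2$ act on $\PP^j$.

\smallskip
{\em Step 2: the Heisenberg action.}
Let $\zeta$ generate $\mu_N$. On $W=\Lambda^N$, the matrix
$\mathrm{diag}(1,\zeta,\ldots,\zeta^{N-1})$ and the cyclic shift generate a
central extension $\tilde G$ of $G$ by the scalars $\mu_N$. Its non-scalar
elements have trace $0$. The group $G$ acts on the space of lines $\PP(W)$ and
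on the bundle $W\otimes\OO(1)$.

Suppose that $H\subset G$ fixes a point of $\PP(W)$. Commutators in its
preimage $\tilde H$ are scalars acting trivially on a line, so $\tilde H$ is
abelian. By the vanishing of traces, each of the $|H|$ characters of $\tilde H$
which are the identity on $\mu_N$ occurs in $W$ with multiplicity $N/|H|$.
Consequently:
\begin{itemize}
\item $|H|$ divides $N$;
\item the fixed locus of $H$ in $\PP(W)$ has dimension $N/|H|-1$;
\item the fibres of $W\otimes\OO(1)$ along this locus are multiples of the
regular representation of $H$.
\end{itemize}

{\em Step 3: a zero locus.}
Put $P=\PP(W)\times\PP^j$ and $E=W\otimes\OO(1,1)\otimes\AM^m$, with $\AM$ as
in \ref{sections} and $m$ large. For $I\subset\{0,\ldots,j\}$ let
$P_I\subset P$ be given by $x_c=0$ for $c\notin I$. By Step~2, the points of
$P_I$ with stabilizer $H$ form a set of dimension at most $N/|H|+|I|-2$. By
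$(*)$, vanishing at such a point imposes $N/|H|$ independent linear conditions
on invariant sections. Let $S_0$ be the zero scheme of an invariant section of
$E$ which is general on the closed fibre. Counting dimensions of incidence
varieties, we get
\begin{equation}\label{dimcount}
\dim(S_0\cap P_I)\le|I|-2\qquad\text{for all non-empty }I.
\end{equation}
In particular $\dim S_0\le j-1=\dim P-N$. So the section is regular, $S_0$ is
flat over $\Lambda$, and its closed fibre is a local complete intersection of
pure dimension $j-1$.

By the Koszul resolution,
$\chi(\OO_{S_0})=\chi\big(P,(1-[\OO(-1,-1)\otimes\AM^{-m}])^N\big)$. This is a
polynomial in $m$. We take $m$ so divisible that its value is congruent modulo
$N$ to the value at $m=0$. On $\PP^{N-1}$ we have $\chi(\OO(-i))=0$ for $0<i<N$
and $\chi(\OO(-N))=(-1)^{N-1}$. So the value at $m=0$ is
$$
1-\chi(\PP^j,\OO(-N))=1-\prod_{i=1}^j\Big(1-\frac Ni\Big).
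$$
Since $j$ is a power of $p$ and $N>j$, we have $v_p(N/i)>v_p(N/j)>0$ for $i<j$.
Therefore $v_p(\chi(\OO_{S_0}))=v_p(N/j)$.

\smallskip
{\em Step 4: blowing up the points with large stabilizer.}
Let $\Sigma$ be the set of points $s\in S_0$ with $|G_s|>N/M$. As $N/M>C$, at
most two coordinates are non-zero at such a point. By \eqref{dimcount}, exactly
two are, say $x_a$ and $x_b$ with $a<b$, and $\Sigma$ is finite. We have
$G_s\subset T_{ab}$.

By \eqref{dimcount} again, the $j-1$ functions $z_c=(x_c/x_a)^{m_c}$, where
$c\ne a,b$, form a system of parameters at $s$ on the closed fibre of $S_0$,
hence a regular sequence. Let $Z_s$ be the connected component through $s$ of
their zero scheme. It is a local scheme, finite and flat over $\Lambda$, and
regularly embedded in $S_0$. Let $\pi\colon S\to S_0$ be the blow-up of the
$G$-stable subscheme $\coprod_{s\in\Sigma}Z_s$. Then $S$ is flat over $\Lambda$
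and $R\pi_*\OO_S=\OO_{S_0}$. This proves a).

Let $D_s\simeq Z_s\times\PP^{j-2}$ be the exceptional divisor over $s$. By
\eqref{weights}, $G_s$ acts on the homogeneous coordinates $z_c$ of $\PP^{j-2}$
through the characters $\theta^{u_c}$. Call the coordinate points of these
projective spaces {\em marked}. Their other points have stabilizers of order
$\le C$. Thus all unmarked points of $S$ have stabilizers of order $\le N/M$.

At a marked point over $s$ the stabilizer is $G_s$, and one of the $z_c$ is a
local equation of $D_s$. As $u_c$ is prime to $p$, the group $G_s$ acts on the
fibre of $\OO(D_s)$ there by a character of order $h_s=|\theta(G_s)|$. The
number $h_s$ is a power of $p$, is constant on $G$-orbits, and satisfies
$h_s\ge|G_s|/C>M\cdot Q\cdot j!$.

\smallskip
{\em Step 5: the line bundle.}
Put $L_0=\OO\big(\sum_{s\in\Sigma}(h_s/M)D_s\big)$. At each marked point the
stabilizer acts on the fibre of $L_0$ by a character of order exactly $M$. For
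$i\ge0$ we have
$$
\chi(\OO_S)-\chi(L_0^{-i})=\sum_{s\in\Sigma}\chi(\OO_{(ih_s/M)D_s}).
$$
The function $n\mapsto\chi(\OO_{nD_s})$ is an integer-valued polynomial of
degree $\le j-1$ vanishing at $0$, so $n$ divides
$(j-1)!\cdot\chi(\OO_{nD_s})$. Since $h_s/M$ is a power of $p$ exceeding
$Q\cdot j!$, each summand is divisible by $Q$. The summands are constant on
$G$-orbits, and by Step~2 the sizes of these orbits are multiples of $N$. Hence
b) holds for $L_0$.

Finally let $L=L_0\otimes\AM_1^{m_1}$, where $\AM_1$ is pulled back from an
ample bundle on $S/G$. For sufficiently divisible $m_1$, property b) persists
by Snapper's theorem. The stabilizers of the marked points act trivially on
the fibres of $L^M$. So for large $m_1$, by $(*)$, some invariant section
$\sigma$ of $L^M$ vanishes at no marked point. A point of $B$ over a marked
point is then a non-zero vector in the fibre of $L$, and its stabilizer has
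order $|G_s|/M\le N/M$. The other points of $B$ also have stabilizers of order
$\le N/M$. As $|G|=N^2$, this proves c).
\end{proof}

\paragraph{The tower.}
We now glue the blocks along their cyclic covers and twist the result.

\begin{lem}\label{twist}
Let $O$ be a Henselian valuation ring with value group $\ZZ^e$, fraction field
$K$ of characteristic $0$ and perfect residue field $\kappa$. Let $A$ be a
finite abelian group generated by $e$ elements. Assume that its exponent $N$ is
invertible in $O$ and that $O$ contains the $N$-th roots of unity. Let $A$ act
on a projective $O$-scheme $\XX$, and let $n$ divide the sizes of all orbits of
$A\times\Gal(\bar\kappa/\kappa)$ on $\XX(\bar\kappa)$. Then some twisted form
$X$ of $\XX_K$ satisfies $n\mid n_X$.
\end{lem}

\begin{proof}
Adjoining suitable roots of elements whose values form a basis of $\ZZ^e$, we
obtain a totally ramified Galois extension of $K$ with group $A$. The resulting
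map $\Gal(\bar K/K)\to A\times\Gal(\bar\kappa/\kappa)$ is surjective. Let $X$
be the twist of $\XX_K$ by the first component of this map. The reduction
$X(\bar K)=\XX(\bar K)\to\XX(\bar\kappa)$ is equivariant. It therefore maps each
Galois orbit onto an orbit of $A\times\Gal(\bar\kappa/\kappa)$, with fibres of
equal size.
\end{proof}

\begin{prop}\label{tower}
Let $K$ be an $e$-local field of characteristic $0$ and let $p$ be tame. Let
$j_1,\ldots,j_r>1$ be powers of $p$, where $1\le r\le e$. Then there is a
projective $K$-scheme $X$ of dimension $\sum_i(j_i-1)$ with $\chi(\OO_X)\ne0$
and
$$
v_p(n_X)\ge v_p(\chi(\OO_X))+v_p(j_1\cdots j_r).
$$
\end{prop}

\begin{proof}
If $X$ is defined over a finite extension $K'$, then viewing it over $K$
multiplies both $n_X$ and $\chi(\OO_X)$ by $[K':K]$. So we are free to enlarge
$K$. Let $O$ be the ring of the composite of the $e$ discrete valuations. It is
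Henselian, with value group $\ZZ^e$ and residue field $\kappa=K_0$. Its strict
Henselization is a local algebra over a ring $\Lambda$ as in \ref{sections}.

Put $N_1=j_1$. For $i=2,\ldots,r$ in turn, apply Proposition~\ref{block} with
$$
j=j_i,\qquad M=N_{i-1},\qquad Q=N_1\cdots N_{i-1},
$$
and denote the result by $N_i$, $S_i$, $L_i$, $B_i$. Enlarge $K$ so that $O$
contains all the $\mu_{N_i}$ and all these data are defined over $O$. Put
$\Gamma=\Gal(\bar\kappa/\kappa)$.

We construct flat projective $O$-schemes $\XX_i$, with generic fibres $X_i$ of
dimension $\sum_{l\le i}(j_l-1)$. Each $\XX_i$ will carry an action of a group
$A_i=\mu_{N_i}\times A_i'$, where $A'_i=\mu_{N_i}\times\cdots\times\mu_{N_2}$
and $A_1'=1$, such that
\begin{itemize}
\item[(1)] the sizes of the $(A_i\times\Gamma)$-orbits on $\XX_i(\bar\kappa)$
are divisible by $N_1\cdots N_i$;
\item[(2)] $v_p(\chi(\OO_{X_i}))=v_p(N_1\cdots N_i)-v_p(j_1\cdots j_i)$.
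\end{itemize}
Since $A_r$ has $r\le e$ cyclic factors, Lemma~\ref{twist} applied to $\XX_r$
will finish the proof.

\smallskip
{\em The first stage.}
The field $\kappa$ is $0$-local and contains $\mu_{j_1}$, so there is
$u\in O^\times$ whose residue $\bar u$ has order $j_1$ in
$\kappa^\times/\kappa^{\times j_1}$. Let $V=O[y]/(y^{j_1}-u)$ and let $\XX_1$ be
the space of lines in $V$. A generator of $\mu_{N_1}$ acts through
multiplication by $y$. Property (2) is clear. Consider an orbit of size $n$.
The product of its members is a line in $\mathrm{Sym}^n(V\otimes\bar\kappa)$
which is stable under $\Gamma$ and under $y$. It is therefore defined over
$\kappa$, and $y$ acts on it by some $c\in\kappa^\times$ with
$c^{j_1}=\bar u^n$. Hence $j_1\mid n$, which is (1).

\smallskip
{\em The inductive step.}
Let $i\ge2$ and $M=N_{i-1}$. The first factor $\mu_M$ of $A_{i-1}$ also acts on
$B_i$, by $w\mapsto\zeta w$ for $\zeta\in\mu_M$. Put
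$$
\XX_i=(B_i\times_O\XX_{i-1})/\mu_M
$$
for the diagonal action. As $M$ is invertible in $O$, this quotient is flat and
commutes with base change. The group $A_i=\mu_{N_i}^2\times A'_{i-1}$ acts on
it.

Let $\Omega$ be an orbit of $\mu_{N_i}^2\times A_{i-1}\times\Gamma$ on
$B_i(\bar\kappa)\times\XX_{i-1}(\bar\kappa)$. It projects onto an orbit of
$A_{i-1}\times\Gamma$ in $\XX_{i-1}(\bar\kappa)$. The fibres of this projection
have equal size and are unions of $\mu_{N_i}^2$-orbits in $B_i(\bar\kappa)$. By
(1) for $i-1$ and by c), the size of $\Omega$ is divisible by
$N_1\cdots N_{i-1}\cdot N_iM$. The $(A_i\times\Gamma)$-orbits on
$\XX_i(\bar\kappa)$ are the sets $\Omega/\mu_M$, and all $\mu_M$-orbits in
$\Omega$ have the same size, a divisor of $M$. This gives (1).

The direct image of $\OO_{B_i}$ on $S_i$ is $\bigoplus_{a=0}^{M-1}L_i^{-a}$,
with one summand for each character of $\mu_M$. Taking invariants in the
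K\"unneth formula we get
$$
\chi(\OO_{X_i})=\sum_{a=0}^{M-1}c_a\cdot\chi(L_i^{-a}),
$$
where the integers $c_a$ are the multiplicities of the characters of $\mu_M$ in
the virtual representation $\sum_q(-1)^qH^q(X_{i-1},\OO)$. Their sum is
$\chi(\OO_{X_{i-1}})$. So b) gives
$$
\chi(\OO_{X_i})\equiv\chi(\OO_{S_i})\cdot\chi(\OO_{X_{i-1}})\mod N_1\cdots N_i.
$$
By a) and by (2) for $i-1$, the right-hand side has valuation
$v_p(N_1\cdots N_i)-v_p(j_1\cdots j_i)$, which is smaller than that of the
modulus. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}.ii)]
Let $p$ be a tame prime dividing $\tau^{(e)}_{d-1}$. Replacing each $j_i$ in
the definition of $\tau_{d-1}^{(e)}$ by its $p$-part, we see that the $p$-part
of $\tau^{(e)}_{d-1}$ equals $j_1\cdots j_r$ for some powers $j_i>1$ of $p$ with
$r\le e$ and $\sum_i(j_i-1)\le d-1$. By Proposition~\ref{equiv}, $m$ is a
$p$-multiplier of $K$ in dimension $d-1$. Applying this to the class $[\OO_X]$
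from Proposition~\ref{tower} we obtain $j_1\cdots j_r\mid m$.
\end{proof}

\begin{ntt}
Every finite extension of $K=\CC\ls{t_0}\cdots\ls{t_e}$ is isomorphic to $K$. So
for this field geometrically irreducible varieties already suffice in
Theorem~\ref{mainthm}.ii): view the variety $Z$ in the proof of
Proposition~\ref{equiv} over its field of constants.
\end{ntt}


\section{Incompressibility and orbits}

\begin{ntt}
For a smooth projective irreducible variety $X$, the {\em canonical dimension}
$\cd X$ is the least dimension of the image of a rational map $X\dasharrow X$.
One calls $X$ {\em incompressible} when $\cd X=\dim X$. Since
$\tau_c^{(e)}\mid\tau_{c+1}^{(e)}$, Corollary~\ref{maincor} is contained in the
following statement.
\end{ntt}

\begin{cor}\label{cdim}
Let $f\colon Y\dasharrow X$ be a rational map of smooth projective irreducible
varieties over an $e$-local field of characteristic $0$, with image of
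dimension $c$. Then $n'_X$ divides $\tau_c^{(e)}\cdot\chi(\OO_Y)$. In
particular, $n'_X$ divides $\tau^{(e)}_{\cd X}\cdot\chi(\OO_X)$.
\end{cor}

\begin{proof}
Let $Y'$ be a resolution of the closure of the graph of $f$. Then
$\chi(\OO_{Y'})=\chi(\OO_Y)$, and the push-forward of $[\OO_{Y'}]$ lies in
$F_c(X)$. Apply Theorem~\ref{upper}.
\end{proof}

\begin{ex}
Let $X$ be rationally connected, so that $\chi(\OO_X)=1$, and let $e\ge1$. Let
$q$ be a power of a tame prime $p$ with $q\mid n_X$. By the inequality of
arithmetic and geometric means, the $p$-part of $\tau_c^{(e)}$ is at most
$(1+c/e)^e$. Hence
$$
\dim X\ge\cd X\ge e\cdot(q^{1/e}-1).
$$
The Todd numbers give only the logarithmic bound $(p-1)\log_pq$.

For $e=1$ and $\dim X=q-1$ we conclude that $X$ is incompressible. Moreover, by
\eqref{new}, every rational self-map of $X$ has degree $\equiv1\bmod p$. For
Severi-Brauer varieties of division algebras of degree $q$, incompressibility
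is a theorem of Karpenko \cite{Ka}, valid over any field.
\end{ex}

\begin{cor}\label{orbits}
Let a finite abelian group with $r\ge1$ generators act on a complex projective
scheme $X$ of dimension $\le d$. Then the g.c.d.\ of the sizes of the orbits
divides $\tau_d^{(r-1)}\cdot\chi(\OO_X)$. No smaller positive integer than
$\tau_d^{(r-1)}$ has this property for all such actions.
\end{cor}

\begin{proof}
The field $\CC\ls{t_1}\cdots\ls{t_r}$ is $(r-1)$-local. It also has a Henselian
valuation with value group $\ZZ^r$ and residue field $\CC$. Apply
Lemma~\ref{twist} to the constant family, and then Theorem~\ref{upper}.

For the last assertion, run the construction of Proposition~\ref{tower} over
$\CC$, starting with $N_1=j_1=1$ and with a point as $\XX_1$. The group $A_i$
has $i$ generators, and properties (1) and (2) show that any admissible
constant is divisible by $j_2\cdots j_i$ whenever $i\le r$ and
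$\sum_{l\le i}(j_l-1)\le d$.
\end{proof}

For abelian $p$-groups acting on smooth varieties, the corresponding bound with
$\tau_d$ in place of $\tau_d^{(r-1)}$ is due to Koll\'ar and Zhuang
\cite[Proposition~8]{KZ}.


\section{Comparison with the Todd numbers}

\begin{ntt}
We have $v_p(j)\le(j-1)/(p-1)$, with equality only for $j=1$ and $j=p$. Hence
$\tau_d^{(e)}\mid\tau_d$, and the two numbers have the same $p$-part when
$[d/(p-1)]\le e$. In particular $\tau_d^{(e)}=\tau_d$ for $e\ge d$. So
Theorem~\ref{mainthm}.ii) also shows that \eqref{old} cannot be improved
uniformly in the field. The first values are as follows.
\begin{center}
\begin{tabular}{c|rrrrrrrr}
$d$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8\\ \hline
$\tau_d^{(1)}$ & 2 & 6 & 12 & 60 & 60 & 420 & 840 & 2520\\
$\tau_d^{(2)}$ & 2 & 12 & 12 & 360 & 360 & 5040 & 5040 & 25200\\
$\tau_d$ & 2 & 12 & 24 & 720 & 1440 & 60480 & 120960 & 3628800
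\end{tabular}
\end{center}
\end{ntt}

\begin{ntt}
Let $p$ be tame and $d>e(p-1)$. The same inequality gives
$v_p(\tau_d^{(e)})<d/(p-1)$, hence $v_p(\tau_d^{(e)})\le v_p(\tau_{d-1})$. By
Corollary~\ref{maincor}.i), both sides of \eqref{old} are then divisible by the
$p$-part of $n_X$. Thus over an $e$-local field the congruence \eqref{old}
carries no information at $p$ once $d>e(p-1)$. For $e\ge1$, the sides of
\eqref{new} can be non-zero at $p$ in infinitely many dimensions. Indeed, by
Proposition~\ref{tower} and Lemma~\ref{devis} this happens whenever
$v_p(\tau_d^{(e)})>v_p(\tau_{d-1}^{(e)})$.
\end{ntt}

\begin{ntt}\label{wild}
Let $K_0$ be finite of characteristic $\ell$. In Section~3 the assumption
$p\ne\ell$ served only to produce good models in \ref{gabber}. The congruence
\eqref{new} therefore holds modulo $n_X$ itself in the following cases.
\begin{itemize}
\item $d\le3$. Only schemes of dimension $\le3$ over complete discrete
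valuation rings occur in the proof. These have birational good models by
\cite[Theorem~1.1]{CP} and embedded resolution of two-dimensional
schemes~\cite{CJS}.
\item $d\le(e+1)(\ell-1)$. Here $\tau^{(e)}_{d-1}$ and $\tau_{d-1}$ have the
same $\ell$-part, and \eqref{old} applies.
\end{itemize}
We do not know whether it does so in all dimensions.
\end{ntt}

\begin{ex}
By the first case of \ref{wild} and Proposition~\ref{equiv}, every projective
surface $X$ over a finite extension of $\QQ_\ell$ satisfies
$n_X\mid6\chi(\OO_X)$, also for $\ell=2$. For smooth surfaces, Noether's formula
gives $12\chi(\OO_X)$. A del Pezzo surface of degree $4$ has $\chi(\OO_X)=1$ and
$n_X\mid4$, so $n_X\mid2$. This recovers the $\ell$-adic case of a theorem of
Creutz and Viray \cite[Theorem~1.1]{CV} for such surfaces.
\end{ex}


\end{document}
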